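\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\bd}{\partial}
\newcommand{\ol}{\overline}

\title{Universal pairings for submanifolds of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pairs (manifold, submanifold) with a fixed boundary $(S,L)$ span a vector space, on which gluing defines a sesquilinear pairing with values in the span of closed pairs. The pairing is called positive if $\langle x,x\rangle=0$ forces $x=0$. Freedman, Kitaev, Nayak, Slingerland, Walker and Wang proved positivity in ambient dimension at most $2$ and conjectured it in dimension $3$. Calegari, Freedman and Walker proved the case without a submanifold. We decide the conjecture for every boundary: the three dimensional pairing is positive if and only if $L$ contains no circle. Thus the conjecture holds for points, unframed tangles and closed surfaces in arbitrary oriented $3$--manifolds, and it fails for surfaces with any prescribed nonempty boundary, even in the $3$--ball. The null vectors come from stabilization of Heegaard splittings. They show that a unitary TQFT with a surface defect cannot distinguish two Heegaard surfaces of the same genus in a closed $3$--manifold.
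\end{abstract}

\section{Introduction}

Our setting is that of \cite{FKNSWW}. Manifolds and submanifolds are smooth, compact and oriented, and may be disconnected or empty. A \emph{pair} $A=(M,K)$ is a $d$--manifold with a properly embedded $k$--submanifold, $k<d$. Consider the pairs whose boundary is identified with a fixed closed pair $(S,L)$. We write $A=B$ if some diffeomorphism from $A$ to $B$ preserves both orientations and is the identity on $S$. The resulting classes form a basis of a complex vector space $\M^{d,k}_{S,L}$.

Let $\ol B$ be $B$ with both orientations reversed, and let $A\ol B$ be the closed pair $A\cup_{(S,L)}\ol B$. The \emph{universal pairing} is
\[
\Big\langle \sum_i a_iA_i,\ \sum_j b_jB_j\Big\rangle=\sum_{i,j}a_i\ol b_j\,A_i\ol B_j .
\]
For $S=S^{d-1}$, its restriction to the span $\Im^{d,k}_L$ of the pairs with $M=D^d$ is the \emph{tangle pairing}. A vector $x\neq0$ with $\langle x,x\rangle=0$ is \emph{null}, and a pairing without null vectors is \emph{positive}.

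The notion comes from topological quantum field theory. A unitary TQFT for pairs is a symmetric monoidal functor from the cobordism category of pairs to finite dimensional Hilbert spaces which takes orientation reversal to the adjoint. Such a theory sends every null vector to zero.

Freedman, Kitaev, Nayak, Slingerland, Walker and Wang showed that all these pairings are positive for $d\le2$, and conjectured the same for $d=3$ \cite[Theorem 2.1, Conjecture 2.2]{FKNSWW}. Their evidence included $3$--manifolds bounded by spheres and tangles with two endpoints. Calegari, Freedman and Walker \cite{CFW} then proved positivity for $3$--manifolds with any boundary and no submanifold. In higher dimensions positivity fails even without a submanifold, by \cite{FKNSWW} for $d=4$ and by Kreck and Teichner \cite{KT} for $d\ge5$. Reutter \cite{R} showed further that four dimensional unitary theories see only the stable diffeomorphism type.

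We settle all the remaining cases of the conjecture. The answer is stated in Section 2. Its positive half uses the theorem of \cite{CFW} as a black box. In Section 3 we encode framed curves and parametrized surfaces by $3$--manifolds without submanifolds. There are infinitely many framings and parametrizations, and the main point, in Section 4, is that only finitely many of them matter. The null vectors are constructed in Section 5.

\section{Three dimensional pairings}

\begin{thm}\label{main}
Let $k<3$. The pairing on $\M^{3,k}_{S,L}$ is positive if and only if $L$ contains no circle, that is, if and only if $k\le1$ or $L=\emptyset$. The same is true of the pairing on $\Im^{3,k}_L$.
\end{thm}

With the results quoted above, this gives the exact range of positivity for pairs.

\begin{cor}
The pairing on $\M^{d,k}_{S,L}$ is positive for all $(S,L)$ if and only if $d\le2$, or $d=3$ and $k\le1$.
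\end{cor}

From now on $d=3$. Call $(M,K)$ \emph{admissible} if each component of $K$ is a point, an arc, a circle or a closed surface. Components of different dimensions may occur together. We prove the following strong form of positivity.

\begin{thm}\label{CS}
There is a function $c$ from closed admissible pairs to a totally ordered set such that
\begin{equation}\label{dom}
c(A\ol B)<\max\big(c(A\ol A),\,c(B\ol B)\big)
\end{equation}
whenever $A\ne B$ are admissible pairs with the same boundary.
\end{thm}

This implies the ``if'' part of Theorem \ref{main}, as in \cite[Lemma 2.3]{FKNSWW}: the terms of $\langle x,x\rangle$ on which $c$ is largest are diagonal, so their coefficients are positive. Our starting point is the case $K=\emptyset$.

\begin{thm}[Calegari--Freedman--Walker \cite{CFW}]\label{cfw}
There is a function $c_0$ from closed $3$--manifolds to a totally ordered set which satisfies \eqref{dom} for every closed surface $S$ and all distinct $3$--manifolds $A,B$ bounding $S$.
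\end{thm}

We use it in linear form. Let $\mathcal V$ be the real vector space with basis the values of $c_0$. Order it by the sign of the coefficient of the largest basis element present. Define a real linear map $\pi$ from complex combinations of closed $3$--manifolds to $\mathcal V$ by
\[
\pi(aM)=\mathrm{Re}(a)\,\big([c_0(M)]+[c_0(\ol M)]\big).
\]
On combinations of $3$--manifolds bounding $S$, the form $(x,y)=\pi\langle x,y\rangle$ is real bilinear and symmetric. By Theorem \ref{cfw}, $(x,x)>0$ for $x\ne0$. Hence
\begin{equation}\label{lin}
2(x,y)\le(x,x)+(y,y),\quad\text{with equality only if }x=y .
\end{equation}

A \emph{balanced family} is a nonempty finite set $\A$ of pairs together with, for each $A\in\A$, two distinct members $A^+,A^-\in\A$ with a common boundary and a diffeomorphism
\[
A\ol A\cong A^+\ol{A^-}.
\]
The members of $\A$ need not all have the same boundary. The family is \emph{minimal} if no proper nonempty subset is closed under both maps $A\mapsto A^\pm$. Every balanced family contains a minimal one.

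\begin{prop}\label{nobal}
There is no balanced family of admissible pairs.
\end{prop}

\begin{proof}[Proof of Theorem \ref{CS}, assuming Proposition \ref{nobal}]
The total preorders on the set of closed admissible pairs form a compact space, in which each instance of \eqref{dom} is a closed condition. So it suffices to satisfy \eqref{dom} for $A,B$ in a finite set $\A$. Since $\A$ cannot be balanced, the double $Z$ of some member is not of the form $B\ol C$ with $B\ne C$ in $\A$. Discard the members whose double is $Z$, choose $c$ for the rest by induction, and reset $c(Z)$ to a new largest value.
\end{proof}

The next two sections prove Proposition \ref{nobal}. Both use a maximum principle.

\begin{lemma}\label{max}
Let $\A$ be a minimal balanced family, and let $e$ be an invariant of closed pairs with values in a totally ordered real vector space. Suppose that for all $A\in\A$
\[
2e(A^+\ol{A^-})\le e(A^+\ol{A^+})+e(A^-\ol{A^-}).
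\]
Then equality holds for all $A\in\A$.
\end{lemma}

\begin{proof}
If $A$ maximizes $e(A\ol A)$, then so do $A^+$ and $A^-$. By minimality $e(A\ol A)$ is constant on $\A$.
\end{proof}

\section{Marked pairs}

A \emph{marking} of an admissible pair $(M,K)$ consists of:
\begin{itemize}
\item a framing (a nonzero normal vector field, up to homotopy) of each arc and circle of $K$, extending fixed vectors at $L$;
\item an identification, up to isotopy and with either orientation, of each surface in $K$ with a standard surface $\Sigma_g$.
\end{itemize}
A marking of $A$ is also one of $\ol A$, and marked pairs can be glued. The notion of a balanced family and Lemma \ref{max} apply to marked pairs without change.

\begin{prop}\label{marked}
There is no balanced family of marked pairs.
\end{prop}

We shall remove a neighbourhood of $K$ and cap the new boundary. The following lemma supplies caps which lose no information.

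\begin{lemma}\label{caps}
Let $N_1,\dots,N_s$ be distinct $3$--manifolds bounding $S\sqcup F$, where $S$ and $F$ are closed surfaces. One can attach to each component $G$ of $F$ a connected $3$--manifold with boundary $\ol G$, the same for all $i$, so that the resulting manifolds bounding $S$ are distinct.
\end{lemma}

\begin{proof}
We attach a manifold $H$ to one component $G$ at a time, keeping the $N_i$ distinct. We allow $H$ to have further boundary tori, which are then added to $F$.

Recall that a $3$--manifold rel boundary determines, and is determined by, its prime summands rel boundary together with their distribution among the components \cite[Chapter 3]{He1}. A boundary sphere counts as a ball summand. Let $N_i^0$ be the summand containing $G$. It is irreducible. Suppose that each $N_i^0\cup H$ is irreducible and differs from $S^3$ and from every summand of every $N_j$. Then an equality $N_i\cup H=N_j\cup H$ must match these new summands with each other. So it suffices to show that $N^0_i\cup H=N^0_j\cup H$ implies $N^0_i=N^0_j$. Write $N=N_i^0$ and $N'=N_j^0$.

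\smallskip
\emph{Genus $g\ge2$.} Let $V$ be a handlebody with boundary $\ol G$. The kernels of the maps from $H_1(G;\Q)$ to the homology of $V$ and of the $N_i^0$ are proper subspaces. Take a pants decomposition of $G$ by nonseparating curves. As $\mathrm{Sp}_{2g}(\Z)$ is Zariski dense in $\mathrm{Sp}_{2g}$, some mapping class moves all its curves out of all these kernels. Call the result $Q$, and let $P$ be a pants decomposition sharing no curve with $Q$.

Let $H$ be the exterior of the link
\[
(Q\times\{-1\})\cup(P\times\{0\})\cup(Q\times\{1\})\ \subset\ (G\times[-2,1])\cup_{G\times\{1\}}V,
\]
attached along $G\times\{-2\}$. The levels $-1,0,1$ meet $H$ in unions of pants $\Pi_{-1},\Pi_0,\Pi_1$. These cut $N\cup H$ into copies of $N$, $G\times I$, $G\times I$ and $V$. In each of these irreducible pieces the pants are incompressible, because their cuffs are not null-homotopic. So $N\cup H$ is irreducible and the pants are incompressible in it. It is a new summand, since it contains the new boundary tori.

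Let $f\colon N\cup H\to N'\cup H$ be the identity on the boundary. Isotope $f$ rel boundary so that $f(\Pi_0)$ meets $\Pi_{\pm1}$ in circles essential in both. Every such circle is parallel to a cuff in both surfaces. If there were one, an outermost annulus in $f(\Pi_0)$ would be a homotopy in $G\times[-1,1]$ from a curve of $P$ to a curve of $Q$. Hence $f(\Pi_0)$ lies between $\Pi_{-1}$ and $\Pi_1$.

Refill the link and extend $f$ by the identity. The region between $\Pi_{-1}$ and $\Pi_1$ is now a product $G\times I$ containing $f(G\times0)$. This surface separates $Q\times\{-1\}$ from $Q\times\{1\}$, so it separates the ends of the product. No surface of genus less than $g$ does so. Therefore $f(G\times 0)$ is incompressible in the product, and is isotopic there to a level \cite{W}. After this isotopy $f$ preserves $G\times0$ and its sides, and induces a mapping class $\varphi$ of $G$. Since $\varphi$ fixes each oriented curve of $P$ up to homotopy, it is a product of twists about $P$.

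Now $f$ preserves the manifold above level $0$ with $Q\times\{1\}$ drilled out, and is the identity on its boundary tori. So for $q\in Q$ the curve $\varphi(q)\times0$ is homotopic in this manifold to a cuff of $\Pi_1$. Make the homotopy transverse to the incompressible surface $\Pi_1$, remove trivial circles, and stop at the first essential one. This shows that $\varphi(q)$ is homotopic in $G$ into $G\setminus Q$, and so belongs to $Q$. Thus a power of $\varphi$ fixes every curve of $Q$. Each curve of $P$ crosses a curve of $Q$, so all the twisting numbers vanish \cite[Lemma 4.2]{I}. Hence $\varphi=1$, and the restriction of $f$ below level $0$ gives $N=N'$.

\smallskip
\emph{Genus one.} First suppose that $G$ is incompressible in every $N_i^0$. There are infinitely many exteriors of noninvertible hyperbolic knots, for instance of Trotter's pretzel knots \cite{T}, which are hyperbolic by \cite{Me}. Let $H$ be one that is not a piece of the torus decomposition of any summand of any $N_i$. Then $N\cup H$ is irreducible and has exactly one piece diffeomorphic to $H$. (If $N=T^2\times I$, this piece is $H$ with a collar.) The same holds for $N'$, so a diffeomorphism $N\cup H\to N'\cup H$ can be isotoped rel boundary to preserve $H$. Its action on $H_1(\bd H)$ has finite order by Mostow--Prasad rigidity, has determinant $1$, and preserves the longitude up to sign. So it is $\pm1$, and noninvertibility excludes $-1$. Hence $N=N'$.

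In general, $G$ is compressible only when $N_i^0$ is a solid torus. Drill out of a collar of $G$ a curve whose slope is not the meridian of any of these solid tori. The $N_i$ stay distinct, since refilling recovers them. The solid tori become Seifert fibred over an annulus. So the two tori replacing $G$ are incompressible in all cases, and we cap them in turn as above.

\smallskip
\emph{Genus zero.} Attach a punctured lens space which is not a summand of any $N_i$.
\end{proof}

The caps depend on an ordering of the boundary components. We remove this dependence by summing over all assignments of caps, in the spirit of the graph invariants of \cite{FLS,CFW}.

\begin{proof}[Proof of Proposition \ref{marked}]
Let $\A$ be a minimal balanced family of marked pairs. The arcs of a pair define a matching of the points of $L$. The number of circles in a closed pair satisfies the inequality of Lemma \ref{max}, with equality only if $A^+$ and $A^-$ define the same matching. So they do, for every $A\in\A$.

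\smallskip
\emph{Ports.} We use $3$--manifolds whose boundary consists of an ordinary part, along which we glue, and an unordered finite set of \emph{ports}. Each port is parametrized by one of the oriented \emph{models} $S^2$, $S^1\times S^1$ and $\bd(\Sigma_g\times[-1,1])$. It is positive or negative according as the parametrization preserves or reverses orientation.

Let $\Delta\subset\C$ be the unit disc with two holes, one in each half plane, exchanged by complex conjugation. Give the boundaries of the holes conjugate parametrizations. For a marked pair $B=(M,K)$ and a set $U$ of arcs and circles of $K$, construct $B^U$ from the exterior of $K$ as follows.
\begin{itemize}
\item The sphere around a point of $K$ is a port, with the sign of that point.
\item The two parallel copies of a surface of $K$ form one port, parametrized by the marking and the normal orientation.
\item The torus around a circle is $S^1\times S^1$, with the meridian first and the framing second. Attach $S^1\times\Delta$ if the circle is in $U$, and $S^1\times D^2$ otherwise. The first choice creates one positive and one negative torus port.
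\item To the annulus around an arc attach the upper half of $S^1\times\Delta$ if the arc is in $U$, and the upper half of $S^1\times D^2$ otherwise.
\end{itemize}
The ordinary boundary of $B^U$ is $S$ with a tube joining the two ends of each arc. It depends only on the matching. By the symmetry of $\Delta$ the construction commutes with orientation reversal. If $B$ and $C$ define the same matching, and $U$ is a set of circles of $B\ol C$, then
\begin{equation}\label{local}
(B\ol C)^U=B^{U\cap B}\;\ol{C^{U\cap C}} .
\end{equation}

Write $B^*$ for $B^U$ when $U$ consists of all the circles and no arcs. Then $B^*$ determines the marked pair $B$. Indeed, filling the negative torus ports with $S^1\times D^2$ gives back the exterior of $K$, with the parametrizations needed to restore $K$ and its marking.

\smallskip
\emph{Caps.} Fix $A_0\in\A$, and name $A_0^\pm$ as $B,C$ so that $B^*$ has at least as many ports as $C^*$. Number the ports of $B^*$ from $1$ to $n$. Consider $B^*$ together with all numberings of the ports of $C^*$ by $1,\dots,n$ which give the same list of models and signs. These are finitely many manifolds with a common boundary. Lemma \ref{caps} provides manifolds $H_1,\dots,H_n$, with $H_i$ bounded by the model of the $i$th port, whose attachment keeps the distinct ones distinct.

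Choose $z_1,\dots,z_n\in\C$ with $z_1,\ol z_1,\dots,z_n,\ol z_n$ algebraically independent over $\Q$. For any manifold with ports $N$ put
\[
\Phi(N)=\sum_\kappa\Big(\prod_{p\text{ positive}}z_{\kappa(p)}\prod_{p\text{ negative}}\ol z_{\kappa(p)}\Big)N_\kappa .
\]
Here $\kappa$ runs over the maps from the ports of $N$ to $\{1,\dots,n\}$ which respect models. The manifold $N_\kappa$ is obtained by attaching $H_{\kappa(p)}$ to each port $p$, with the orientation that fits. Then $\Phi(N\ol{N'})=\langle\Phi(N),\Phi(N')\rangle$.

For a closed marked pair $Z$ let $e(Z)=\sum_U\pi\Phi(Z^U)$. For a marked pair $A$ and a subset $u$ of its matching, let $x^u_A$ be the sum of $\Phi(A^U)$ over those $U$ whose set of arcs corresponds to $u$. By \eqref{local},
\[
e(A\ol{A'})=\sum_u\,(x^u_A,x^u_{A'})
\]
whenever $A$ and $A'$ define the same matching. Now \eqref{lin} and Lemma \ref{max} give $x_B^\emptyset=x_C^\emptyset$.

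In $x_B^\emptyset$ consider the term given by $B^*$ and its numbering. Its coefficient is a monomial involving each index exactly once. By algebraic independence, the same manifold occurs in $x^\emptyset_C$ with the same monomial. It comes from some $C^U$ with $n$ ports, which must be $C^*$, and from a bijection $\kappa$ with the same models and signs. The choice of the $H_i$ gives $B^*=C^*$. Hence $B=C$, a contradiction.
\end{proof}

\section{Removing the markings}

In a balanced family, a marking of $A$ can be doubled, carried to $A^+\ol{A^-}$, and split into markings of $A^+$ and $A^-$. We show that repeating this produces only finitely many marked doubles. Two classical results are needed.

\begin{itemize}
\item[(A)] In a compact orientable irreducible $3$--manifold with nonempty boundary, the Dehn twists about properly embedded discs, annuli and tori generate a subgroup of finite index in the mapping class group. This is due to Johannson \cite[Corollary 27.6]{Joh} for incompressible boundary and to McCullough in general \cite{Mc,HM}.
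\item[(B)] If two disjoint simple closed curves in the boundary of an orientable $3$--manifold are homotopic in it, then they cobound an embedded annulus or each bounds an embedded disc (Shapiro--Whitehead \cite{SW}).
\end{itemize}
In this section homotopies of curves are free and ignore orientation, and curves may be inessential. We write $t_\gamma$ for the right handed twist about $\gamma$. A twist about an annulus with boundary $\gamma\cup\delta$ restricts on the boundary to $(t_\gamma t_\delta^{-1})^{\pm1}$.

Let $J$ be a closed co-oriented surface in a closed $3$--manifold $X$. Cutting along $J$ gives a manifold $X|J$ with boundary $J_+\sqcup J_-$, and we identify $J$ with $J_+$. Call a simple closed curve in $J$ \emph{free} if it is homotopic in $X|J$ to a loop in $J_-$. Let $T(J)$ be the group of mapping classes of $J$ generated by
\begin{itemize}
\item $t_\gamma t_\delta^{-1}$, where $\gamma,\delta\subset J$ are disjoint simple closed curves homotopic in $X$;
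\item $t_\gamma$, where $\gamma\subset J$ is free.
\end{itemize}
This group is natural under all diffeomorphisms of $(X,J)$ which preserve the co-orientation, whether they preserve or reverse the orientation of $X$.

\begin{lemma}\label{index}
Let $\Gamma$ be the group of mapping classes of $J$ induced by diffeomorphisms of $(X,J)$ preserving orientation and co-orientation. Then $\Gamma$ normalizes $T(J)$, and $\Gamma\cap T(J)$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
The first claim is naturality. For the second we may restrict to diffeomorphisms preserving each component of $J$. By uniqueness of prime decomposition rel boundary, the map which such a diffeomorphism induces on $\bd(X|J)$ extends over each irreducible summand of $X|J$ with nonempty boundary. By (A), on a subgroup of finite index this map is the restriction of a product of twists about discs and annuli. These may be chosen to miss the summing balls, so they lie in $X|J$. On $J_+$, a disc or an annulus with all its boundary in $J_+$ contributes a generator of the first kind. An annulus from $J_+$ to $J_-$ contributes one of the second kind. The others contribute nothing.
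\end{proof}

We apply this to a closed manifold built from an admissible pair $A=(M,K)$. Let $W$ be the exterior of $K$. Then $\bd W=S^0\cup F$, where $S^0=W\cap S$ and $F$ is the frontier of the tubular neighbourhood. Let $E$ be the union of the closed components of $F$; the rest of $F$ consists of annuli around arcs. Put
\[
Y=W\cup_F\ol W,\qquad X=Y\ol Y,\qquad N=W\cup_{S^0}rW\subset X,
\]
where $r$ is the reflection of $X$ in $\bd Y$. A subscript will indicate the pair when necessary.

The manifold $N$ is the exterior of the closed pair $A\ol A$. Its boundary consists of $E$, $rE$ and one torus for each arc, and $X$ is also the double of $N$. Folding together the four copies of $W$ gives a retraction $X\to W$ which takes $\bd Y$ to $S^0$. A \emph{wall} is a union $J$ of components of $\bd N$, with positive side facing $N$.

For a wall $J'\subset E$ and $t\in T(J')$, let $Dt$ be the mapping class of $\bd N$ which is $t$ on $J'$, is $rtr$ on $rJ'$, and is the identity elsewhere.

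\begin{lemma}\label{twists}
\begin{enumerate}
\item[(i)] If $t\in T(E)$, then $Dt$ extends to a diffeomorphism of $N$.
\item[(ii)] If $J$ is a wall and $J'=E\cap(J\cup rJ)$, then $Dt|_J\in T(J)$ for all $t\in T(J')$.
\item[(iii)] If $J=J_1\sqcup rJ_2$ with $J_1,J_2\subset E$ disjoint walls, then $T(J_1)\times T(rJ_2)\subset T(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any wall $J$, the manifold $X|J$ consists of $N$ and its mirror image, glued along $\bd N\setminus J$. The first half contains $J_+$ and the second contains $J_-$. Following a homotopy by its mirror image, we see:
\begin{itemize}
\item[($*$)] a simple closed curve in $J$ which is homotopic in $N$ into $\bd N\setminus J$ is free.
\end{itemize}
In particular, if $\gamma,\delta\subset\bd N$ are disjoint and homotopic in $N$, then $t_\gamma t_\delta^{-1}$ restricts to an element of $T(J)$ on every wall $J$. By (B) it also extends over $N$. Call such mapping classes of $\bd N$ \emph{elementary}.

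Next let $J'\subset E$. We claim that each generator of $T(J')$ has one of three forms:
\begin{enumerate}
\item[(a)] $t_\gamma t_\delta^{-1}$, with $\gamma$ and $\delta$ disjoint and homotopic in $W$;
\item[(b)] $t_\gamma$, with $\gamma$ homotopic to $r\gamma$ in $N$;
\item[(c)] $t_\gamma$, with $\gamma$ homotopic in $W$ into $E\setminus J'$.
\end{enumerate}
The retraction $X\to W$ shows that generators of the first kind have form (a). Let $\gamma$ be free. Make a homotopy from $\gamma$ into $J'_-$ transverse to $\bd N\setminus J'$. The preimage of this surface separates the ends of the annulus, so it contains an essential circle. Thus $\gamma$ is homotopic in $X$ into a component $G$ of $\bd N\setminus J'$.

If $G\subset E$, retracting gives (c). If $G$ is the torus of an arc, it retracts to an annulus of $F$, so $\gamma$ is homotopic in $W$ into $S^0$. If $G\subset rE$, then $\bd Y$ separates $\gamma$ from $G$. So $\gamma$ is homotopic in $X$ into $\bd Y$, and again it is homotopic in $W$ into $S^0$. In the last two cases, reflecting the homotopy gives (b). This proves the claim.

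Since $rt_\gamma r=t_{r\gamma}^{-1}$, the double of a generator of form (a) or (b) is a product of elementary classes. Form (c) does not occur when $J'=E$, which proves (i). In (ii), neither $E\setminus J'$ nor its mirror image meets $J$. So in case (c), each of $\gamma$ and $r\gamma$ that lies in $J$ is free by ($*$). This proves (ii).

In (iii), generators of $T(J_1)$ of form (a) are generators of $T(J)$. In cases (b) and (c) the curve is homotopic in $N$ into $rJ_1$ or $E\setminus J_1$. Both are disjoint from $J$, so ($*$) applies. The argument for $rJ_2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nobal}]
Let $\A$ be a minimal balanced family of admissible pairs. We may assume that its diffeomorphisms respect tubular neighbourhoods.

The surface $\bd Y$ depends only on $(S,L)$, and $Y_{B\ol C}=Y_B\ol{Y_C}$. Apply \eqref{lin} and Lemma \ref{max} to $e(Z)=\pi(Y_Z)$. This gives $Y_{A^+}=Y_{A^-}$ for all $A\in\A$. Since $X_A=Y_{A\ol A}\cong Y_{A^+}\ol{Y_{A^-}}$, there are diffeomorphisms
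\begin{equation}\label{psi}
\psi_A^\pm\colon X_{A^\pm}\longrightarrow X_A
\end{equation}
extending the given embeddings $W_{A^\pm}\subset N_A$. The first preserves orientation and the second reverses it.

Start with any marking of one member of $\A$, and call it \emph{reachable}. If $m$ is a reachable marking of $A$, carry its double to $A^+\ol{A^-}$. After a homotopy making the framings standard on the common boundary, it splits into markings $m^\pm$ of $A^\pm$. Call these reachable too.

A marking has a \emph{trace} on $E$. On a copy of a surface of $K$ the trace is the identification with $\Sigma_g$. On the torus around a circle it is the oriented meridian together with the unoriented framing curve. On the sphere around a point it is empty. Traces are unchanged by $A\mapsto\ol A$, and mapping classes act on them. In the same way the doubled marking has an $r$--invariant trace on $\bd N$. On the torus of an arc this trace is independent of the marking, because a twist in the framing cancels against its mirror image.

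\smallskip
\emph{Claim. For each $A\in\A$ and each wall $J\subset E_A$, the traces on $J$ of reachable markings lie in finitely many $T(J)$--orbits.}

\smallskip
We use induction on the number $n$ of components of $J$, the case $n=0$ being trivial. Call a wall \emph{mixed} if it lies in neither $E$ nor $rE$.

First let $J$ be a mixed wall with $n$ components. Then the traces on $J$ of doubled reachable markings lie in finitely many $T(J)$--orbits. Indeed, if $J'=E\cap(J\cup rJ)$ has fewer than $n$ components, this follows from the induction hypothesis and Lemma \ref{twists}(ii). Otherwise $J=J_1\sqcup rJ_2$ with $J_1,J_2\subset E$ disjoint and nonempty, and it follows from the induction hypothesis and Lemma \ref{twists}(iii).

Now let $J\subset E_A$ have $n$ components, and let $m$ be a reachable marking of $A$. Follow the construction of $m$ backwards. If $m$ was obtained from a marking of $B$, then $\psi_B^\pm$ carries $J$ to a wall of $B$ with $n$ components. It preserves the co-orientation, and carries the trace of $m$ to the trace of the doubled marking of $B$. If the new wall lies in $E_B$, continue. If it lies in $rE_B$, apply $r$ and continue. Stop on reaching a mixed wall or the initial marking.

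In this way the trace of $m$ on $J$ is written as $\Psi^*\tau$, where
\[
\Psi\colon(X_A,J)\longrightarrow(X_C,J^*)
\]
is a diffeomorphism preserving co-orientation. There are finitely many choices of $(C,J^*)$, and for each of them $\tau$ lies in finitely many $T(J^*)$--orbits. Two maps $\Psi$ with the same target and the same effect on orientation differ on $J$ by an element of the group $\Gamma$ of Lemma \ref{index}. That lemma and the naturality of $T$ now give the claim.

\smallskip
Take $J=E_A$. Suppose that $t\in T(E_A)$ carries the trace of $m$ to the trace of $m'$. By Lemma \ref{twists}(i), $Dt$ extends over $N_A$. It preserves oriented meridians, and it induces the same orientation preserving mapping class on the two copies of each surface of the submanifold. So it extends further over the tubular neighbourhoods, to a diffeomorphism of $A\ol A$ carrying the double of $m$ to the double of $m'$.

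Thus reachable marked pairs have only finitely many doubles. For each of these doubles choose one $(A,m)$ giving it, and one splitting into $(A^+,m^+)$ and $(A^-,m^-)$. These two marked pairs are distinct and reachable. All the pairs $(A^\pm,m^\pm)$ so chosen therefore form a balanced family of marked pairs, contrary to Proposition \ref{marked}.
\end{proof}

\section{Surfaces with boundary}

Now let $k=2$. Given two pairs, each with a chosen component of its surface, we can form their connected sum along these components. Write $A^j$ for the sum of $A$ with $j$ copies of the standard pair $(S^3,T^2)$. This stabilization will play the part that sums with $S^2\times S^2$ play in \cite{R}; compare also \cite{KT}.

The simplest null vectors have two boundary circles. Let $P_1,P_2$ be closed pairs with chosen components. Let $O$ be the $3$--ball with a standard disc, and $R$ the $3$--ball with an unknotted annulus. Put
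\[
x_j=O\#P_1^j-O\#P_2^j,\qquad y_j=R\#P_1^j-R\#P_2^j .
\]
Since $R\ol R=(S^3,T^2)$, we have
\begin{equation}\label{shift}
\langle y_j,y_j\rangle=\langle x_{j+1},x_j\rangle .
\end{equation}
Moreover $x_j$ is obtained from $y_j$ by gluing on a cobordism which caps one boundary circle.

For example, let $P_1$ and $P_2$ be the Heegaard torus of the lens space $L(7,2)$ with its two orientations. They are distinct, because $2^2\not\equiv\pm1\pmod 7$. By the Reidemeister--Singer theorem $P_1^j=P_2^j$ for large $j$. If $j$ is the last index with $P_1^j\ne P_2^j$, then $y_j$ is null. The same identity limits what a field theory can see.

\begin{thm}\label{tqft}
If $P_1^j=P_2^j$ for some $j$, by a diffeomorphism matching the chosen components, then every unitary TQFT $\mathcal Z$ for pairs has $\mathcal Z(P_1)=\mathcal Z(P_2)$. In particular, its value on a Heegaard surface in a closed $3$--manifold depends only on the manifold and the genus.
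\end{thm}

\begin{proof}
Suppose that $\mathcal Z(x_{i+1})=0$. Then \eqref{shift} and unitarity give $\mathcal Z(y_i)=0$, and capping gives $\mathcal Z(x_i)=0$. Since $x_j=0$, we obtain $\mathcal Z(x_0)=0$. Now pair with $O$.
\end{proof}

To finish the proof of Theorem \ref{main} we must treat every boundary, including a single circle, and we must work inside the ball. No annulus is then available to supply the extra handle, so each half has to lend a handle to the other.

\begin{thm}\label{null}
Let $L$ be a nonempty closed $1$--manifold in a closed surface $S$. There are distinct pairs $A,B$ bounding $(S,L)$ with
\[
A\ol A=A\ol B=B\ol A=B\ol B .
\]
Their underlying $3$--manifold is a union of handlebodies, and is a ball if $S=S^2$.
\end{thm}

We need surfaces in $S^3$ which remain distinct after one stabilization but agree after several. Heegaard surfaces with this behaviour, up to isotopy, were discovered by Hass, Thompson and Thurston \cite{HTT}. Recall that the \emph{distance} of a Heegaard splitting is the distance in the curve complex between its two \emph{disc sets}, the sets of essential curves bounding discs on the two sides. Let $\Sigma$ be a Heegaard surface of genus $g\ge2$ and distance greater than $4g$ in a closed $3$--manifold. Then:
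\begin{itemize}
\item[(C)] every Heegaard surface of genus $g$ is isotopic to $\Sigma$, ignoring orientations (Scharlemann--Tomova \cite{ST});
\item[(D)] no stabilization of $\Sigma$ of genus less than $2g$ is isotopic to itself with reversed orientation (Johnson \cite[Theorem 1]{J}).
\end{itemize}

We also use the annular distances $d_\alpha(x,y)$ of \cite{MM1}, defined for curves $x,y$ crossing a curve $\alpha$. They are natural and satisfy the triangle inequality, and $d_\alpha(x,t_\alpha^nx)\ge|n|$. For fixed $x,y$ they are bounded independently of $\alpha$. Finally, $d_\alpha(x,y)$ is uniformly bounded when every vertex of some geodesic from $x$ to $y$ crosses $\alpha$ \cite[Section 2.4, Lemma 6.2, Theorem 3.1]{MM1}.

Let $S^3=V_1\cup_\Sigma V_2$ be the splitting of genus $3$, with disc sets $\D_1$ and $\D_2$.

\begin{lemma}\label{knot}
There are a curve $\lambda\subset\Sigma$ and an integer $n$ such that $\D_1$ and $t_\lambda^n\D_2$ are at distance greater than $12$, and no diffeomorphism of $\Sigma$ exchanges them.
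\end{lemma}

\begin{proof}
The closure of a disc set in the space of projective measured laminations is nowhere dense \cite{Ma}. Choose a pseudo-Anosov map whose laminations avoid both closures. Its iterates move any curve arbitrarily far from $\D_1\cup\D_2$ \cite[proof of Theorem 2.7]{He2}. Let $\lambda$ be the image of a nonseparating curve of $\D_1$ under a high iterate that acts trivially on $H_1(\Sigma;\Z/2)$. If $\Lambda_i\subset H_1(\Sigma;\Z/2)$ is the span of $\D_i$, then
\[
0\ne[\lambda]\in\Lambda_1,\qquad\Lambda_1\cap\Lambda_2=0 .
\]

Disc sets are quasiconvex \cite[Theorem 1.1]{MM2}. So, for $\lambda$ far enough away, every vertex of a geodesic between two curves of $\D_i$ crosses $\lambda$. Hence $d_\lambda$ is bounded on $\D_1\cup\D_2$, say by $b$. Writing $t=t_\lambda$, we get
\begin{equation}\label{big}
d_\lambda(v,t^nw)\ge n-b\qquad\text{for all }v\in\D_1,\ w\in\D_2 .
\end{equation}
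Take $n$ large and even. Every geodesic from $\D_1$ to $t^n\D_2$ then passes within distance $1$ of $\lambda$. Since $\lambda$ is far from both sets, the first assertion follows.

Suppose that $h$ exchanges $\D_1$ and $t^n\D_2$. Fix $v\in\D_1$ and $w\in\D_2$ independently of $n$. Applying \eqref{big} to $h^{-1}t^nw$ and $h^{-1}v$ gives $d_{h\lambda}(v,t^nw)\ge n-b$. Fix also a finite set consisting of $\lambda$ and curves filling $\Sigma\setminus\lambda$. If $h\lambda\ne\lambda$, some $u$ in this set crosses $h\lambda$. As $tu=u$,
\[
d_{h\lambda}(v,t^nw)\le d_{h\lambda}(v,u)+d_{t^{-n}h\lambda}(u,w).
\]
The right side is bounded independently of $n$ and $h$. So for large $n$ we must have $h\lambda=\lambda$. But $h\Lambda_1=t^n\Lambda_2=\Lambda_2$, so that $[\lambda]\in\Lambda_1\cap\Lambda_2$, a contradiction.
\end{proof}

Shrink $V_1$ and $V_2$ so that they are separated by a collar $\Sigma\times[-1,1]$, with $\lambda$ at level $0$. Let $C_i$ be a regular neighbourhood of the union of $V_i$, $\lambda$ and a vertical arc joining them. Let $\Theta_i=\bd C_i$, with the boundary orientation. The vertical annulus from $\lambda$ to $V_i$ gives a disc outside $C_i$ crossing a meridian of $\lambda$ once. So $\Theta_i$ is a stabilization of $\bd V_i$, and $\lambda$ is a core of $C_i$.

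Let $\nu$ be a thin solid torus around $\lambda$ inside both $C_i$. Then $\Theta_1$ and $\Theta_2$ are Heegaard surfaces of genus $4$ for the exterior of $\nu$, with $\bd\nu$ on the same side. By the Reidemeister--Singer theorem their $j$--fold stabilizations $\Theta_i^j$ are isotopic in this exterior, as oriented surfaces, for large $j$.

\begin{lemma}\label{distinct}
Let $\Theta_i'$ be $\Theta_i^1$ with an open disc removed. No orientation preserving diffeomorphism of $S^3$ preserves $\nu$ and carries the oriented surface $\Theta_1'$ to $\Theta_2'$.
\end{lemma}

\begin{proof}
Cut $S^3$ along $\Sigma$ and reglue by $t_\lambda^n$, supported in $\nu$. The result $M$ is a Dehn surgery on $\lambda$, and $\Sigma\subset M$ has the disc sets of Lemma \ref{knot}. The description of $\Theta_i$ holds equally in $M$. So there $\Theta_1^1$ and $\Theta_2^1$ are the stabilizations of genus $5$ of $\Sigma$ and of $-\Sigma$.

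A diffeomorphism as in the statement acts on $H_1(\bd\nu)$ by $\pm1$. It therefore induces a diffeomorphism $f$ of $M$ with $f(\Theta_1')=\Theta_2'$. The exterior of $\Theta_2'$ in $M$ is the boundary sum of two handlebodies, hence irreducible. So the two discs completing $\Theta_2'$ to $f(\Theta_1^1)$ and to $\Theta_2^1$ are isotopic, and these two closed oriented surfaces are isotopic.

By (C), $f(\Sigma)$ is isotopic to $\Sigma$ or $-\Sigma$. Lemma \ref{knot} excludes $-\Sigma$. Thus $f(\Theta_1^1)$ is also isotopic to $\Theta_1^1$. The stabilizations of genus $5$ of $\Sigma$ and $-\Sigma$ are then isotopic, contrary to (D).
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
Attach $2$--handles to $S\times I$ along the curves of $L$, and cap the new boundary with handlebodies. This gives a union of handlebodies $M_0$ bounded by $S$, in which $L$ bounds a union of disjoint discs $K_0$. Put
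\[
A_i=(M_0,K_0)\ \#\ (S^3,\ \bd\nu\sqcup\Theta_i),
\]
where the sum joins a fixed disc of $K_0$ to $\Theta_i$. Stabilize along this component. We have seen that $A_1^j=A_2^j$ for large $j$.

On the other hand $A_1^1\ne A_2^1$. For suppose they were equal. Embed $M_0$ in $S^3$, extend the diffeomorphism by the identity, and forget the other discs of $K_0$. The only closed component is $\bd\nu$, so the diffeomorphism preserves it, with its orientation, and hence preserves $\nu$. The sum of $\Theta_i^1$ with a disc in $S^3$ is $\Theta_i'$. This contradicts Lemma \ref{distinct}.

So there is a largest $j$ with $A_1^j\ne A_2^j$, and $j\ge1$. In $A_i^j\ol{A_l^j}$ the two stabilized components are joined along their boundary circle. A trivial handle can therefore slide from the second half to the first:
\[
A_i^j\,\ol{A_l^j}=A_i^{j+1}\,\ol{A_l^{j-1}} .
\]
The right side does not depend on $i$. By symmetry the left side does not depend on $l$ either. Take $A=A_1^j$ and $B=A_2^j$.
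\end{proof}

The vector $A-B$ is null, and it lies in $\Im^{3,2}_L$ when $S=S^2$. This completes the proof of Theorem \ref{main}.

\section{Problems}

\noindent\textbf{Problem 1}\quad Is stabilization the only source of null vectors for surfaces? That is, does the pairing become positive once pairs with equal stabilizations are identified?

\medskip
\noindent\textbf{Problem 2}\quad Does Theorem \ref{CS} hold for nonorientable $3$--manifolds? Our proof rests on Theorem \ref{cfw} and does not address this case.

\medskip
\noindent\textbf{Problem 3}\quad For which $d\ge4$ and $k$ are all the tangle pairings $\Im^{d,k}_L$ positive? The ambient manifold is a ball, so the examples with $K=\emptyset$ do not apply.

\begin{thebibliography}{99}\small

\bibitem{CFW} D Calegari, M\,H Freedman, K Walker, \emph{Positivity of the universal pairing in 3 dimensions}, J. Amer. Math. Soc. 23 (2010) 107--188.

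\bibitem{FKNSWW} M\,H Freedman, A Kitaev, C Nayak, J\,K Slingerland, K Walker, Z Wang, \emph{Universal manifold pairings and positivity}, Geom. Topol. 9 (2005) 2303--2317.

\bibitem{FLS} M\,H Freedman, L Lov\'asz, A Schrijver, \emph{Reflection positivity, rank connectivity, and homomorphism of graphs}, J. Amer. Math. Soc. 20 (2007) 37--51.

\bibitem{HTT} J Hass, A Thompson, W Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. 13 (2009) 2029--2050.

\bibitem{He1} J Hempel, \emph{3--Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press (1976).

\bibitem{He2} J Hempel, \emph{3--manifolds as viewed from the curve complex}, Topology 40 (2001) 631--657.

\bibitem{HM} S Hong, D McCullough, \emph{Mapping class groups of 3--manifolds, then and now}, Contemp. Math. 597 (2013) 53--63.

\bibitem{I} N\,V Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc. (1992).

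\bibitem{Joh} K Johannson, \emph{Homotopy equivalences of 3--manifolds with boundaries}, Lecture Notes in Math. 761, Springer (1979).

\bibitem{J} J Johnson, \emph{Flipping and stabilizing Heegaard splittings}, arXiv:0805.4422; see also \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. 3 (2010) 668--690.

\bibitem{KT} M Kreck, P Teichner, \emph{Positivity of topological field theories in dimension at least 5}, J. Topol. 1 (2008) 663--670.

\bibitem{Ma} H Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory Dynam. Systems 6 (1986) 99--116.

\bibitem{MM1} H Masur, Y Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000) 902--974.

\bibitem{MM2} H Masur, Y Minsky, \emph{Quasiconvexity in the curve complex}, Contemp. Math. 355 (2004) 309--320.

\bibitem{Mc} D McCullough, \emph{Virtually geometrically finite mapping class groups of 3--manifolds}, J. Differential Geom. 33 (1991) 1--65.

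\bibitem{Me} W Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984) 37--44.

\bibitem{R} D Reutter, \emph{Semisimple four-dimensional topological field theories cannot detect exotic smooth structure}, J. Topol. 16 (2023) 542--566.

\bibitem{ST} M Scharlemann, M Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. 10 (2006) 593--617.

\bibitem{SW} A Shapiro, J\,H\,C Whitehead, \emph{A proof and extension of Dehn's lemma}, Bull. Amer. Math. Soc. 64 (1958) 174--178.

\bibitem{T} H\,F Trotter, \emph{Non-invertible knots exist}, Topology 2 (1963) 275--280.

\bibitem{W} F Waldhausen, \emph{On irreducible 3--manifolds which are sufficiently large}, Ann. of Math. 87 (1968) 56--88.

\end{thebibliography}

\end{document}
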